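\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dataset}{\mathcal{D}}
\newcommand{\shape}{\mathcal{S}}
\newcommand{\levset}{\mathcal{L}}
\DeclareMathOperator{\chull}{conv}

\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{Straight-line homotopies for alpha shapes of kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Gaussian kernel density estimator $f$, Carlsson and Carlsson constructed a continuous alpha shape $\shape(a)$, which is homotopy equivalent to the superlevel set $\levset(a)=\{f\geq e^{-a}\}$ and indexes a covering of it by balls. We give a short, elementary proof of their theorem. Both the covering and the equivalence follow from one use of Jensen's inequality and the fact that a difference of squared distances is affine. A single straight-line homotopy serves both spaces at every level $a$. We also correct the statement of the theorem along the boundary of the convex hull of the data, and show that $\shape(a)$ is a strong deformation retract of $\levset(a)$.
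\end{abstract}

\section{Introduction}

Let $\dataset=\{x_1,\dots,x_N\}\subset\R^d$ be a point cloud with weights $a_i>0$, fix a bandwidth $h>0$, and write $c(x,y)=\lVert x-y\rVert^2/2h^2$. The Gaussian kernel density estimator and its superlevel sets are
\begin{equation}
f(x)=\sum_{i=1}^N a_i e^{-c(x,x_i)},\qquad
\levset(a)=\{x\in\R^d: f(x)\geq e^{-a}\}.
\end{equation}
These sets are expensive to triangulate when $d$ is large. For this reason, Carlsson and Carlsson \cite{cc23} introduced the transform
\begin{equation}
\label{eq:transform}
\tilde f(y)=\inf_{z\in\R^d} f(z)e^{c(z,y)},\qquad
\alpha(y)=-\log\tilde f(y)\in\R\cup\{+\infty\},
\end{equation}
together with the \emph{shapes} $\shape(a)=\{\alpha\leq a\}$ and the \emph{full shape} $\shape=\{\alpha<\infty\}$. They compared $\shape(a)$ with $\levset(a)$ by means of the continuous map
\begin{equation}
\label{eq:p}
p(x)=\sum_i\lambda_i(x)\,x_i,\qquad
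\lambda_i(x)=a_ie^{-c(x,x_i)}/f(x).
\end{equation}
Our subject is the central part of their main theorem:

\begin{prob}
\label{prob:main}
Show, as directly as possible, that $p$ is a homotopy inverse to the inclusion $\shape(a)\subset\levset(a)$.
\end{prob}

The argument in \cite{cc23} has three stages.
\begin{enumerate}
\item Prove that $F(x)=\lVert x\rVert^2/2+h^2\log f(x)$ is convex by computing second derivatives along lines, and apply the Fenchel--Moreau theorem.
\item Find the fibers and the image of $p$, using projections to lines, an induction over the faces of $\chull(\dataset)$, and a topological argument.
\item Reduce to the case in which $\dataset$ affinely spans $\R^d$, pass to a third space $p^{-1}(\shape(a))$, and retract it onto $\levset(a)$. Checking the retraction takes another reduction to dimension one.
\end{enumerate}
The later versions for the sphere \cite{cd24} and for the Kullback--Leibler divergence \cite{cc26} also go through this third space, which they compare with the shape by showing that the fibers are contractible.

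Another point of view is that $-\log f$ and $\alpha$ are differences of convex functions, dual to each other in the sense of Toland \cite{toland}. As part of a critical point theory on Banach spaces, Zhang \cite{zhang} has recently given results on the invariance of the homotopy type of sublevel sets under this duality. To use such a result here, one would first establish the convexity of $F$, identify its conjugate and gradient, and check the hypotheses. Our entire solution of Problem \ref{prob:main} is about as long as that translation.

\subsection{Proposed method}

We attach to each $y\in\shape(a)$ the same ball as in \cite{cc23}, and read the relation ``$x$ lies in the ball of $y$'' in both directions. For fixed $y$, the points $x$ form a convex subset of $\levset(a)$, namely the ball. The key observation is that for fixed $x$, the centers $y$ form a convex subset of $\shape(a)$. The segment from $x$ to $p(x)$ lies in a set of the first kind when $x\in\levset(a)$, and in a set of the second kind when $x\in\shape(a)$. This gives both of the homotopies needed in the following theorem.

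\begin{thma}[cf.\ {\cite[Theorem A]{cc23}}]
For every $a\in\R$, the following hold.
\begin{enumerate}
\item \label{item:hull}
The function $\alpha$ is finite exactly on $\chull(\dataset)$, so that $\shape=\chull(\dataset)$, and its restriction to this set is continuous.
\item \label{item:cover}
The shape $\shape(a)$ is contained in $\levset(a)$, and $\levset(a)$ is the union over $y\in\shape(a)$ of the closed balls with center $y$ and radius $\sqrt{2h^2(a-\alpha(y))}$.
\item \label{item:homotopy}
The map $p$ sends $\levset(a)$ into $\shape(a)$, and is a homotopy inverse to the inclusion $\shape(a)\hookrightarrow\levset(a)$.
\end{enumerate}
Items \ref{item:cover} and \ref{item:homotopy} remain true if $\shape(a)$ is intersected with the relative interior of $\chull(\dataset)$.
\end{thma}

Item \ref{item:hull} contains a correction. In \cite{cc23}, $\shape$ is said to be the interior of the hull. This cannot hold with the definition \eqref{eq:transform}, since keeping only the $i$th term of $f$ gives $\tilde f(x_i)\geq a_i>0$, even when $x_i$ is a vertex. One may either include the boundary or restrict $\alpha$ to the interior by convention, and the theorem covers both choices.

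The proof is in Section \ref{sec:proof}. It uses no derivatives, duality theorem, third space, or reduction in dimension, and it does not need to know the fibers of $p$ or whether $p$ is onto. Section \ref{sec:complements} contains two further results which are not used in the proof.

\subsection{Acknowledgments}

The construction, the theorem, and the idea of moving along the segment from $x$ to $p(x)$ come from \cite{cc23}. The map $p$ is the mean shift map. The Jensen bound in Lemma \ref{lem:weight}, with its consequence that a step towards $p(x)$ does not lower $f$, is familiar from the interpretation of mean shift as a bound optimization or EM algorithm \cite{ft,cp}. Minimizing one function over each of its two variables is the mechanism behind Toland duality \cite{toland}, and comparing two spaces through the fibers of a relation goes back to Dowker \cite{dowker}. In Lemma \ref{lem:hull}, the description of the domain is standard for exponential families (see \cite{pistone}), and the continuity is a case of a theorem of Gale, Klee and Rockafellar \cite{gkr}. We prove what we use from these sources.

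We claim no priority for the general principle studied in \cite{zhang}. Our account of that paper rests on its summary of results, and its proof may exploit the same convexity as ours.

\section{Notation and preliminaries}

We fix notation for convex hulls and record the one property of the kernel on which the argument depends.

\subsection{Convex sets}

We write $[x,y]$ for the segment joining two points, and $P=\chull(\dataset)$. The relative interior $P^\circ$ is the convex set of all convex combinations $\sum_i\mu_ix_i$ in which every $\mu_i$ is positive \cite[Section 6]{rock}. The weights in \eqref{eq:p} are positive and sum to one, so $p(x)\in P^\circ$. Convex functions are allowed to take the value $+\infty$. A supremum of affine functions is convex and lower semicontinuous.

\subsection{Differences of squared distances}

For fixed $x,z\in\R^d$, the function
\begin{equation}
\label{eq:affine}
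\ell_{x,z}(y)=c(x,y)-c(z,y)
=\frac{\lVert x\rVert^2-\lVert z\rVert^2+2(z-x)\cdot y}{2h^2}
\end{equation}
is \emph{affine} in $y$. This is also the reason that the cells of a power diagram are convex.

\section{Shapes of Gaussian KDE's}

We will read off all of Theorem A from one function of two variables.

\begin{defn}
The \emph{weight} of a point $x$ with respect to a center $y$ is
\begin{equation}
\label{eq:weight}
w(x,y)=\alpha(y)+c(x,y)=\sup_{z\in\R^d}\big(\ell_{x,z}(y)-\log f(z)\big),
\end{equation}
where the two expressions agree by \eqref{eq:transform}. For a fixed level $a$, set
\[
B(y)=\{x:w(x,y)\leq a\},\qquad C(x)=\{y:w(x,y)\leq a\}.
\]
\end{defn}

For $y\in\shape(a)$, the set $B(y)$ is the ball in item \ref{item:cover}, and otherwise it is empty. The set $C(x)$ consists of the centers whose balls contain $x$.

\subsection{Proof of Theorem A}
\label{sec:proof}

There are three lemmas. The first two give items \ref{item:cover} and \ref{item:homotopy}, and the third is item \ref{item:hull}.

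\begin{lemma}
\label{lem:weight}
We have $w(x,y)\geq-\log f(x)$, with equality when $y=p(x)$.
\end{lemma}

\begin{proof}
Taking $z=x$ in \eqref{eq:weight} gives the inequality. Since $\ell_{x,z}$ is affine, Jensen's inequality gives
\[
\frac{f(z)}{f(x)}=\sum_i\lambda_i(x)\,e^{\ell_{x,z}(x_i)}\geq e^{\ell_{x,z}(p(x))}
\]
for every $z$. Thus $\ell_{x,z}(p(x))-\log f(z)\leq-\log f(x)$, and the supremum over $z$ yields $w(x,p(x))\leq-\log f(x)$.
\end{proof}

\begin{lemma}
\label{lem:segments}
We have $\shape(a)\subset\levset(a)$. The segment $[x,p(x)]$ lies in $\levset(a)$ if $x\in\levset(a)$, and in $\shape(a)$ if $x\in\shape(a)$.
\end{lemma}

\begin{proof}
The set $B(y)$ is convex, and lies in $\levset(a)$ by Lemma \ref{lem:weight}. The set $C(x)$ is convex because $w(x,\cdot)$ is a supremum of affine functions, and lies in $\shape(a)$ because $c\geq0$. The equality in Lemma \ref{lem:weight} shows that
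\begin{equation}
\label{eq:incidence}
x\in B(p(x))\subset\levset(a)
\quad\text{and}\quad
p(x)\in C(x)\subset\shape(a)
\qquad\text{for all }x\in\levset(a).
\end{equation}
If $x\in\levset(a)$, then the ball $B(p(x))$ contains both $x$ and its center $p(x)$, and hence the segment. If $x\in\shape(a)$, then $w(x,x)=\alpha(x)\leq a$, so that $x\in B(x)\subset\levset(a)$ and $x\in C(x)$. Then $C(x)$ contains both $x$ and $p(x)$, and hence the segment.
\end{proof}

\begin{lemma}
\label{lem:hull}
We have $\shape=P$, and $\alpha|_P$ is continuous.
\end{lemma}

\begin{proof}
The function $g=w(0,\cdot)$ is convex and lower semicontinuous, and differs from $\alpha$ by a polynomial. It is finite at each $x_i$ because $\tilde f(x_i)\geq a_i$, so it is finite on $P$. Next, expanding the squares gives
\begin{equation}
\label{eq:ray}
f(y+v)\,e^{c(y+v,y)}=\sum_i a_ie^{-c(y,x_i)}\,e^{v\cdot(x_i-y)/h^2}.
\end{equation}
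If $y\notin P$, a separating hyperplane provides $v$ with $v\cdot(x_i-y)<0$ for all $i$. Along large multiples of $v$ the sum tends to zero, so $\tilde f(y)=0$. This proves $\shape=P$.

It remains to show that $\limsup g(y_n)\leq g(y)$ whenever $y_n\to y$ in $P$. Write $y_n=\sum_i\mu_{n,i}x_i$ as a convex combination. Passing to a subsequence which realizes the upper limit, we may assume that $\mu_{n,i}\to\mu_i$ for each $i$, so that $y=\sum_i\mu_ix_i$. Fix $0<t<1$. For large $n$, the numbers $\nu_{n,i}=\mu_{n,i}-(1-t)\mu_i$ are nonnegative and sum to $t$. By convexity,
\[
g(y_n)=g\Big((1-t)y+\sum_i\nu_{n,i}x_i\Big)\leq(1-t)g(y)+t\max_i g(x_i).
\]
Now let $n\to\infty$, and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Item \ref{item:hull} is Lemma \ref{lem:hull}. In item \ref{item:cover}, the inclusion is part of Lemma \ref{lem:segments}. The balls lie in $\levset(a)$ by Lemma \ref{lem:weight}, and they cover it by \eqref{eq:incidence}.

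For item \ref{item:homotopy}, let $\iota$ be the inclusion. By \eqref{eq:incidence}, $p$ maps $\levset(a)$ into $\shape(a)$. By Lemma \ref{lem:segments}, the continuous map
\[
H(x,t)=(1-t)x+t\,p(x),\qquad 0\leq t\leq1,
\]
restricts to a homotopy from the identity to $\iota\circ p$ within $\levset(a)$, and to a homotopy from the identity to $p\circ\iota$ within $\shape(a)$.

Finally, $P^\circ$ is convex and contains every $p(x)$. It therefore contains all the centers used in \eqref{eq:incidence} and is preserved by $H$, so the same proof applies to $\shape(a)\cap P^\circ$.
\end{proof}

\begin{remark}
For $y$ on the boundary of $P$, the proof of \cite[Lemma 2]{cc23} takes the limit of \eqref{eq:ray} along an outward normal to be zero. However, the terms with $x_i$ on the supporting hyperplane are constant. For instance, if $\dataset=\{-1,1\}\subset\R$ and $h=a_1=a_2=1$, then at $y=1$ the sum is $1+e^{-2-2v}$, and $\tilde f(1)=1$.
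\end{remark}

\section{Complements}
\label{sec:complements}

We explain where the interior of the hull enters, and then sharpen the homotopy equivalence.

\subsection{The image of $p$}

In \cite{cc26}, the analogous shape is defined as a subset of the image of the transport map, which here is $p$. The next fact, also standard for exponential families, shows that this is the convention treated in the last sentence of Theorem A.

\begin{prop}
The image of $p$ is $P^\circ$.
\end{prop}

\begin{proof}
We already know that $p(\R^d)\subset P^\circ$. Let $y=\sum_i\mu_ix_i\in P^\circ$ with all $\mu_i>0$, and let $V$ be the span of the vectors $x_i-y$. For nonzero $v\in V$, the numbers $v\cdot(x_i-y)$ are not all zero and have $\mu$-average zero, so the largest is positive. By compactness of the unit sphere, it is at least $\delta\lVert v\rVert$ for a fixed $\delta>0$. Hence the restriction of \eqref{eq:ray} to $V$ attains a minimum at some $v$. The gradient of \eqref{eq:ray} there is a positive multiple of $p(y+v)-y$. It lies in $V$ and is orthogonal to $V$, so $p(y+v)=y$.
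\end{proof}

\subsection{A deformation retraction}

A finite union of balls deformation retracts onto its alpha shape \cite{edels}. In the Kullback--Leibler setting, it is remarked in \cite{cc26} that such a retraction seems hard to build from the transport map, which does not fix the shape. In the Gaussian setting, the sets $C(x)$ provide one. Here $\shape(a)$ includes its points on the boundary of $P$.

\begin{prop}
For $x\in\levset(a)$, let $\rho(x)$ be the point of $C(x)$ nearest to $x$. Then $(1-t)x+t\rho(x)$ is a strong deformation retraction of $\levset(a)$ onto $\shape(a)$.
\end{prop}

\begin{proof}
The set $C(x)\subset\shape(a)$ is closed, convex and nonempty, so $\rho$ is well defined. If $x\in\shape(a)$, then $x\in C(x)$ and $\rho(x)=x$. In general, $[x,\rho(x)]\subset B(\rho(x))\subset\levset(a)$. Only the continuity of $\rho$ remains. Since its values lie in the compact set $P$, it suffices to show that if $z_n\to x$ in $\levset(a)$ and $\rho(z_n)\to y$, then $y=\rho(x)$. By \eqref{eq:weight}, $w$ is jointly lower semicontinuous, so $y\in C(x)$.

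Suppose first that $-\log f(x)=a$. For any $y'\in C(x)$, the function $z\mapsto\ell_{x,z}(y')-\log f(z)$ is at most $a$, and equals $a$ at $z=x$. Its gradient there, which is $(y'-p(x))/h^2$, must vanish. Thus $C(x)$ is a single point, and $y=\rho(x)$.

Otherwise $w(x,p(x))=-\log f(x)<a$. For $0<s<1$, the point $y_s=(1-s)\rho(x)+sp(x)$ satisfies $w(x,y_s)<a$ by convexity. Hence for large $n$ we have $y_s\in C(z_n)$, and so $\lVert z_n-\rho(z_n)\rVert\leq\lVert z_n-y_s\rVert$. Letting $n\to\infty$ and then $s\to0$ gives $\lVert x-y\rVert\leq\lVert x-\rho(x)\rVert$. The nearest point of $C(x)$ is unique, so $y=\rho(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cc23}
E.~Carlsson and J.~Carlsson.
Alpha shapes in kernel density estimation.
arXiv:2303.12213, 2023.

\bibitem{cc26}
E.~Carlsson and J.~Carlsson.
Transport based embeddings with topological guarantees.
arXiv:2608.23762, 2026.

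\bibitem{cd24}
E.~Carlsson and G.~DePaul.
Alpha shapes and optimal transport on the sphere.
arXiv:2412.04286, 2024.

\bibitem{cp}
M.~\'A.~Carreira-Perpi\~n\'an.
Gaussian mean-shift is an EM algorithm.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 29:767--776, 2007.

\bibitem{dowker}
C.~H.~Dowker.
Homology groups of relations.
\emph{Ann. of Math.}, 56:84--95, 1952.

\bibitem{edels}
H.~Edelsbrunner.
The union of balls and its dual shape.
\emph{Discrete Comput. Geom.}, 13:415--440, 1995.

\bibitem{ft}
M.~Fashing and C.~Tomasi.
Mean shift is a bound optimization.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 27:471--474, 2005.

\bibitem{gkr}
D.~Gale, V.~Klee, and R.~T.~Rockafellar.
Convex functions on convex polytopes.
\emph{Proc. Amer. Math. Soc.}, 19:867--873, 1968.

\bibitem{pistone}
G.~Pistone.
Marginal polytope of a deformed exponential family.
arXiv:1112.5123, 2011.

\bibitem{rock}
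R.~T.~Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{toland}
J.~F.~Toland.
A duality principle for non-convex optimisation and the calculus of variations.
\emph{Arch. Rational Mech. Anal.}, 71:41--61, 1979.

\bibitem{zhang}
D.~Zhang.
Hidden critical and Morse equivalence behind duality: theory and applications.
arXiv:2606.27004, 2026.

\end{thebibliography}

\end{document}
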